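\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\roo}{\varrho}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Tan}{Tan}

\begin{document}

\title{Lower densities on cones and half-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Marstrand proved that at almost every point of a planar set of non-integer dimension some half-plane has lower density zero. We prove this in every $\R^n$, and show that the analogous statement for purely $k$-unrectifiable sets is false when $3\le k<n$. For cones smaller than a half-space, we determine how closely the direction can be prescribed and which gauge functions can be used.
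\end{abstract}

\maketitle

\section{Introduction and notation}

Suppose that $A\subset\R^n$ is measurable and has finite $s$-dimensional Hausdorff measure $\HH^s$. For $x\in\R^n$, a unit vector $\theta$, and $0\le\alpha<1$, consider the cone
\[
  H(x,\theta,\alpha)=\{y\in\R^n : (y-x)\cdot\theta>\alpha|y-x|\}.
\]
A lower conical density theorem provides, at $\HH^s$-almost every $x\in A$, a direction $\theta$ such that
\begin{equation}\label{eq:basic}
  \liminf_{r\downarrow0}\frac{\HH^s\bigl(A\cap B(x,r)\cap H(x,\theta,\alpha)\bigr)}{r^s}=0.
\end{equation}
This paper concerns two questions about such theorems. Can one take $\alpha=0$, so that the cone is a full half-space? How closely can $\theta$ be prescribed?

We show that $\alpha=0$ is possible whenever $s$ is not an integer (Theorem \ref{thm:half}). Purely unrectifiable sets usually share the density properties of sets of non-integer dimension, but here they do not. For $3\le k<n$ we construct a purely $k$-unrectifiable set which has positive lower density on every half-space at almost all of its points (Theorem \ref{thm:example}). No such set exists for $k=1$. We have not been able to decide the case $k=2$.

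For $\alpha>0$ and $m>s$, we show that $\theta$ can be found in any closed hemisphere of any $m$-dimensional subspace, with one exceptional set for all hemispheres (Theorem \ref{thm:cones}). This is optimal. We also characterise the gauge functions for which it holds under a finite upper density assumption (Proposition \ref{prop:gauges}). For $\alpha=0$ and non-integer $s<m$, the direction can be taken from an arbitrary given $m$-dimensional subspace exactly when $s<1$ or $m=n$ (Corollary \ref{cor:half}).

The subject goes back to Besicovitch \cite{Besicovitch1938} and Marstrand \cite{Marstrand1954}, who worked in the plane. There any given direction will do if $s<1$, or if $s=1$ and $A$ is purely unrectifiable. For $1<s<2$, Marstrand found a direction satisfying \eqref{eq:basic} with $\alpha=0$. In $\R^n$, tangent measures give a direction that works for all $\alpha>0$; see \cite[\S14]{Mattila1995}. Lorent \cite{Lorent2003} showed that it can be chosen in a given hyperplane if $s<n-1$ or if $A$ is purely $(n-1)$-unrectifiable. Suomala \cite{Suomala2005} treated subspaces of any dimension $m>s$, as well as packing measures and gauge functions satisfying certain regularity conditions. For related results see \cite{Mattila1979, MattilaParamonov1995}. As far as we know, the half-space question was open in $\R^n$ for general $s$.

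We use the following notation. A \emph{measure} is a Radon measure, $\LL^n$ is Lebesgue measure, and $\PP^s$ is packing measure. Balls $B(x,r)$ are closed, and $H(x,\theta)=H(x,\theta,0)$. A measure is \emph{purely $m$-unrectifiable} if it vanishes on all Lipschitz images of $\R^m$, and a set $A$ is so if $\HH^m|_A$ is. A point $x$ is a \emph{density point} of $F$ if $\mu(B(x,r)\setminus F)/\mu(B(x,r))\to0$ as $r\downarrow0$. Almost all points of a measurable set are density points \cite[Corollary 2.14]{Mattila1995}. We write $\mu_{x,r}(E)=\mu(x+rE)$, and $\Tan(\mu,x)$ is the set of nonzero weak limits of $c_i\mu_{x,r_i}$ with $c_i>0$ and $r_i\downarrow0$.

The $m$-dimensional linear subspaces of $\R^n$ form the space $G(n,m)$, and $\proj_V$ is the orthogonal projection onto $V$. An \emph{$m$-hemisphere} is a set
\[
  S(V,e)=\{\theta\in V\cap S^{n-1} : \theta\cdot e\ge0\},
\]
where $V\in G(n,m)$ and $e\in V\cap S^{n-1}$. Thus a $1$-hemisphere is a single point.

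A \emph{gauge} is any non-decreasing function $h\colon(0,\infty)\to(0,\infty)$. The upper and lower limits of $\mu(B(x,r))/h(r)$ as $r\downarrow0$ are the \emph{upper and lower $h$-densities} of $\mu$ at $x$. For $h(r)=r^s$ we speak of $s$-densities. We set
\[
  D_h(\mu,x)=\Bigl\{\theta\in S^{n-1} : \liminf_{r\downarrow0}\frac{\mu\bigl(B(x,r)\cap H(x,\theta,\alpha)\bigr)}{h(r)}=0\text{ for all }0<\alpha<1\Bigr\}.
\]
This set is closed, because
\begin{equation}\label{eq:incl}
  H(x,\zeta,2\alpha)\subset H(x,\theta,\alpha)\quad\text{if }|\theta-\zeta|\le\alpha.
\end{equation}
A positive function $g$ is \emph{almost increasing} if there are $C,r_0>0$ with $g(r)\le Cg(R)$ for $0<r\le R\le r_0$. The constants $c$ and $C$ may change from line to line.

\section{Lower densities on cones}

We begin with $\alpha>0$, where general measures and gauges can be handled.

\begin{theorem}\label{thm:cones}
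Let $\mu$ be a measure on $\R^n$, $h$ a gauge, and $m\in\{1,\ldots,n\}$. Assume one of the following.

(1) The upper $h$-density of $\mu$ is finite almost everywhere, and $h(r)/r^m$ is not almost increasing.

(2) The lower $h$-density of $\mu$ is finite almost everywhere, $r^m/h(r)$ is almost increasing, and either $r^m/h(r)\to0$ as $r\downarrow0$ or $\mu$ is purely $m$-unrectifiable.

Then, for $\mu$-almost all $x$, the set $D_h(\mu,x)$ meets every $m$-hemisphere.
\end{theorem}

The density theorems \cite[Theorems 6.2 and 6.10]{Mattila1995} and the flatness of the tangent measures of rectifiable sets \cite[Theorem 16.5]{Mattila1995} turn this into the following statements about sets.

\begin{corollary}\label{cor:cones}
Let $A\subset\R^n$ be a Borel set.

(1) If $0<s<m$, $h(r)=r^s$, and $\mu$ is a finite measure equal to $\HH^s|_A$ or $\PP^s|_A$, then $D_h(\mu,x)$ meets every $m$-hemisphere for $\mu$-almost all $x$.

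(2) Let $h(r)=r^m$ and let $\mu=\HH^m|_A$ be finite. Then $A$ is $m$-rectifiable if and only if, for $\mu$-almost all $x$, some $m$-hemisphere is disjoint from $D_h(\mu,x)$.
\end{corollary}

\begin{remark}\label{rem:cones}
(1) The conclusion of Theorem \ref{thm:cones} says that the origin lies in the convex hull of $D_h(\mu,x)\cap V$ for every $V\in G(n,m)$. For $m=1$ this means that $D_h(\mu,x)=S^{n-1}$. The theorems of Lorent and Suomala quoted above say that $D_h(\mu,x)\cap V$ is nonempty.

(2) Let $m\ge2$ and $m-1<s<m$, and let $A=[0,1]^{m-1}\times K\times\{0\}$, where $K\subset\R$ is a self-similar Cantor set of dimension $s-m+1$. At almost every point of $A$, only directions orthogonal to $\R^{m-1}\times\{0\}$ satisfy \eqref{eq:basic} for all $\alpha>0$. So $m$ cannot be lowered, and closed hemispheres cannot be replaced by open ones.

(3) Suppose that $\mu$ is purely $m$-unrectifiable with finite upper $h$-density and that $\limsup_{r\downarrow0}h(r)/r^m>0$. Then the theorem always applies: if (1) fails, then $h(r)$ is comparable to $r^m$ and (2) holds.
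\end{remark}

The proof is a touching point argument, as in \cite{Marstrand1954, Lorent2003, Suomala2005}. We touch the set with a shrinking ball that moves along a line, and localise by a penalty term in the manner of Ekeland \cite{Ekeland1974}. The motion of the ball restricts the normal at the touching point to slightly more than a hemisphere.

\begin{lemma}\label{lem:touch}
Let $F\subset\R^n$ be compact, $x_0\in F$, $V\in G(n,m)$, $e\in V\cap S^{n-1}$, $0<\alpha\le\tfrac12$, and $R>0$. If $v\in V$ and $|v-Re-\proj_Vx_0|\le\alpha R$, then there are $x\in F\cap B(x_0,8R/\alpha)$ and $0\le t\le R$ such that $|v-\proj_Vx|\le2t$ and, in the case $t>0$,
\[
  F\cap B(x,\alpha^2t)\cap H(x,\theta,\alpha)=\emptyset
\]
for some $\theta\in S^{n-1}$ with $\dist(\theta,S(V,e))\le2\alpha$.
\end{lemma}

\begin{proof}
Write $P=\proj_V$. The set of pairs $(x,t)\in F\times[0,R]$ with $|v-te-Px|\le\alpha t$ is compact and contains $(x_0,R)$. Let $(x,t)$ minimise $t+\frac\alpha8|x-x_0|$ on this set. Then $|x-x_0|\le8R/\alpha$ and $|v-Px|\le2t$.

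Suppose that $t>0$. The function $g(u)=|v-ue-Px|-\alpha u$ is positive on $[0,t)$, so $g(t)=0$ and $g'(t)\le0$. Hence $\theta=(v-te-Px)/(\alpha t)$ is a unit vector of $V$ with $\theta\cdot e\ge-\alpha$. In particular, $\dist(\theta,S(V,e))\le2\alpha$.

Let $y\in B(x,\alpha^2t)\cap H(x,\theta,\alpha)$ and $d=|y-x|>0$. Then
\[
  |v-te-Py|^2\le\alpha^2t^2-2\alpha^2td+d^2\le\alpha^2t^2-\alpha^2td\le\alpha^2(t-d/2)^2.
\]
For $u=t-\alpha d/4$ this gives $|v-ue-Py|\le\alpha t-\alpha d/4\le\alpha u$. Since $u+\frac\alpha8|y-x_0|<t+\frac\alpha8|x-x_0|$, minimality shows that $y\notin F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cones}]
Fix a countable dense set $\Theta\subset S^{n-1}$ and a countable dense family of $m$-hemispheres. Suppose that $D_h(\mu,x)$ misses some $m$-hemisphere. By \eqref{eq:incl} and compactness, there are a hemisphere $S$ in the family and a rational $0<\alpha<\frac14$ such that
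\[
  \mu\bigl(B(x,r)\cap H(x,\zeta,2\alpha)\bigr)\ge\alpha h(r)
\]
for all $r=2^{-j}\le\alpha$ and all $\zeta\in\Theta$ with $\dist(\zeta,S)<5\alpha$. For fixed $S$ and $\alpha$ these inequalities define a Borel set. If the theorem fails, one of these sets contains a compact set $F$ with $\mu(F)>0$. In case (1) we may also assume that $\mu(B(x,2^{-j}))\le Ch(2^{-j})$ for all $x\in F$ and all large $j$. Let $x_0\in F$ be a density point of $F$ at which the lower $h$-density is finite.

In case (2) we have $h(2r)\le Ch(r)$ for small $r$ by assumption. In case (1), let $r\le R$ be small powers of two, and cover $F\cap B(x_0,R)$ by at most $(3R/r)^n$ balls of radius $r$ centred in $F$. Since $\alpha h(R)\le2\mu(F\cap B(x_0,R))$, we get
\begin{equation}\label{eq:doubling}
  h(R)\le C(R/r)^nh(r).
\end{equation}
By monotonicity, \eqref{eq:doubling} extends to all small $r\le R$. So in both cases $h$ is doubling and our bounds extend to all small radii. In particular, by \eqref{eq:incl},
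\begin{equation}\label{eq:lower}
  \mu\bigl(B(x,r)\cap H(x,\theta,\alpha)\bigr)\ge ch(r)
\end{equation}
whenever $x\in F$, $\dist(\theta,S)\le4\alpha$, and $r$ is small.

Put $q(t)=t^m/h(t)$. Let $S(V,e)$ be any $m$-hemisphere in the $2\alpha$-neighbourhood of $S$, let $R$ be small, and set
\[
  U=V\cap B(\proj_Vx_0+Re,\alpha R),\qquad B_R=B(x_0,9R/\alpha).
\]
For $v\in U$, let $x_v$ and $t_v$ be given by Lemma \ref{lem:touch}. We claim that for $0\le r<R$
\begin{equation}\label{eq:holes}
  \HH^m(\{v\in U : t_v>r\})\le C\mu(B_R\setminus F)\sup_{r<t\le R}q(t).
\end{equation}
The set on the left is covered by the balls $V\cap B(\proj_Vx_v,2t_v)$ with $t_v>r$. The $5r$-covering theorem gives a disjoint subfamily, indexed by $i$, such that the left-hand side is at most $C\sum_it_i^m$. The balls $B(x_i,\alpha^2t_i)$ are disjoint and contained in $B_R$. By Lemma \ref{lem:touch}, \eqref{eq:lower}, and doubling, each of them carries mass at least $ch(t_i)$ outside $F$. Hence $\sum_ih(t_i)\le C\mu(B_R\setminus F)$, and \eqref{eq:holes} follows.

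Consider case (1), with $S(V,e)=S$ and $0<r<R$. A subset of $F\cap B(x_0,8R/\alpha)$ with mutual distances greater than $2r$ has at most $C\mu(B_R)/h(r)\le Ch(R)/h(r)$ points. The projection of a maximal such set is within distance $4r$ of every $v$ with $t_v\le r$. Therefore
\[
  \HH^m(\{v\in U : t_v\le r\})\le Ch(R)q(r).
\]
Add this to \eqref{eq:holes} and divide by $h(R)$. As $\HH^m(U)=cR^m$ and $\mu(B_R\setminus F)=o(h(R))$, there is $R_1>0$ such that
\[
  q(R)\le\tfrac12\sup_{r<t\le R}q(t)+Cq(r)
\]
for all $0<r<R\le R_1$. The supremum of $q$ over $(r,R_1]$ is finite, so it is at most $2Cq(r)$. Thus $1/q$ is almost increasing, contrary to the assumption.

In case (2), the function $q$ is bounded near zero. By \eqref{eq:lower} and \cite[Theorem 6.9]{Mattila1995} we have $\HH^m|_F\le C\mu$, and $\HH^m(F)=0$ if $q(r)\to0$. Either way, $F$ is purely $m$-unrectifiable with $\HH^m(F)<\infty$. By the Besicovitch--Federer theorem \cite[Theorem 18.1]{Mattila1995}, we can choose $S(V,e)$ so that $\HH^m(\proj_VF)=0$. Then $t_v>0$ for almost all $v\in U$, and \eqref{eq:holes} with $r=0$ gives
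\[
  h(R)\le C\mu(B_R\setminus F)=o(\mu(B_R)).
\]
Since $h$ is doubling, the lower $h$-density at $x_0$ is infinite. This is a contradiction.
\end{proof}

The next result shows that the assumptions on $h$ in Theorem \ref{thm:cones}(1) and Remark \ref{rem:cones}(3) are exact, apart from the constraint \eqref{eq:doubling} imposed by the ambient space.

\begin{proposition}\label{prop:gauges}
For a gauge $h$ and $m\in\{1,\ldots,n\}$, the following are equivalent.

(1) There is a measure $\mu$ on $\R^n$ with almost everywhere finite upper $h$-density such that $D_h(\mu,x)$ misses an $m$-hemisphere for all $x$ in a set of positive measure.

(2) Both $h(r)/r^m$ and $r^n/h(r)$ are almost increasing.

The measure in (1) can be taken purely $m$-unrectifiable if and only if, in addition, $h(r)/r^m\to0$ as $r\downarrow0$.
\end{proposition}

\begin{proof}
The conditions are necessary by Theorem \ref{thm:cones}, Remark \ref{rem:cones}(3), and the proof of \eqref{eq:doubling}.

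Assume (2), and put $k=n-m$. If $k=0$, take $\mu=\LL^n$. Otherwise let $g(r)=h(r)/r^m$ and $a_j=-\log_2g(2^{-j})$. There is $j_0$ such that
\[
  -C\le a_j-a_i\le k(j-i)+C\quad\text{for }j_0\le i\le j.
\]
Let $b_{j_0}=a_{j_0}$, and let $b_{j+1}=b_j+k$ if $b_j<a_j$ and $b_{j+1}=b_j$ otherwise. Considering the last increase before $j$ gives $b_j\le a_j+C+k$. Considering the last $i\le j$ with $b_i\ge a_i$ gives $b_j\ge a_j-C-k$.

Let $\nu$ be the law of $\sum_{j\ge j_0}2^{-j-1}\xi_j$, where the $\xi_j$ are independent, uniform on $\{0,1\}^k$ when $b_{j+1}>b_j$, and zero otherwise. For $y\in\spt(\nu)$, the mass $\nu(B(y,2^{-j}))$ is comparable to $2^{-b_j}$, and so to $g(2^{-j})$. Thus $\mu=\LL^m\times\nu$ gives mass comparable to $h(r)$ to all small balls of radius $r$ centred in its support. If $x\in\spt(\mu)$ and $\theta\in\R^m\times\{0\}$ is a unit vector, then $B(x+r\theta/2,r/8)$ is centred in the support and contained in $B(x,r)\cap H(x,\theta,\frac12)$. Hence $\theta\notin D_h(\mu,x)$. Finally, if $g(r)\to0$, then $\mu$ vanishes on all sets of finite $\HH^m$-measure.
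\end{proof}

\section{Lower densities on half-spaces}

We now take $\alpha=0$ and ask for directions with
\begin{equation}\label{eq:half}
  \liminf_{r\downarrow0}\frac{\mu\bigl(B(x,r)\cap H(x,\theta)\bigr)}{r^s}=0.
\end{equation}
The first part of the following theorem is of the classical type of \cite{Besicovitch1938, Marstrand1954}, and we prove it for completeness. The second part extends Marstrand's half-plane theorem to all dimensions.

\begin{theorem}\label{thm:half}
Let $0<s<n$, and let $\mu$ be a measure on $\R^n$ with almost everywhere finite upper $s$-density.

(1) Suppose that $s<1$, or that $s=1$ and $\mu$ is purely $1$-unrectifiable. Then for each $\theta\in S^{n-1}$, \eqref{eq:half} holds for $\mu$-almost all $x$.

(2) Suppose that $s$ is not an integer. Then for $\mu$-almost every $x$ there is a subspace $W$ with $\dim W>s$ and with the following property: every subspace $V$ with $\dim\proj_W(V)>s$ contains a unit vector $\theta$ satisfying \eqref{eq:half}.
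\end{theorem}

For $m>s$ the condition in (2) is met by almost all $V\in G(n,m)$. The remaining subspaces can be true exceptions.

\begin{corollary}\label{cor:half}
Let $0<s<m\le n$, where $s$ is not an integer, and let $V\in G(n,m)$. The following are equivalent.

(1) For every Borel set $A\subset\R^n$ with $\HH^s(A)<\infty$ and for $\HH^s$-almost every $x\in A$, some unit vector $\theta\in V$ satisfies \eqref{eq:basic} with $\alpha=0$.

(2) Either $s<1$ or $m=n$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:half}]
(1) If the claim fails, there is a compact set $F$ with $\mu(F)>0$ such that $\mu(B(x,r)\cap H(x,\theta))\ge cr^s$ for all $x\in F$ and all small $r$. Then $F$ is purely $1$-unrectifiable and $\HH^1(F)<\infty$. By the Besicovitch--Federer theorem, we can choose orthonormal coordinates in which all $n$ coordinate projections of $F$ have length zero. Let $x_0\in F$ be a density point with finite upper $s$-density, and let $R$ be small. Cover each coordinate projection of $F$ by finitely many disjoint compact intervals of total length less than $R/(2\sqrt n)$. The products of these intervals are finitely many disjoint boxes covering $F$.

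Call a point of $F$ a \emph{top} if it maximises $y\cdot\theta$ among the points of $F$ in its box. Let $x_1$ be a top in the box of $x_0$. Given a top $x_i\in B(x_0,R)$, set
\[
  \roo_i=\min\{R,\dist(x_i,F\cap H(x_i,\theta))\}>0.
\]
If $\roo_i<R$, choose a point of $F\cap H(x_i,\theta)\cap B(x_i,2\roo_i)$, and let $x_{i+1}$ be a top in its box. Since $x_i\cdot\theta$ increases strictly, the process ends, either with $\roo_i=R$ or with a top outside $B(x_0,R)$. In the latter case the boxes and the balls $B(x_i,2\roo_i)$ connect $x_0$ to the complement of $B(x_0,R)$.

In both cases, some coordinate projection of $\bigcup_iB(x_i,2\roo_i)$ has length at least $R/(2\sqrt n)$. By the $5r$-covering theorem, a disjoint subfamily of these balls satisfies $\sum_i\roo_i\ge cR$. The half-balls $B(x_i,\roo_i/2)\cap H(x_i,\theta)$ do not meet $F$, so
\[
  \mu(B(x_0,2R)\setminus F)\ge c\sum_i\roo_i^s\ge cR^{s-1}\sum_i\roo_i\ge cR^s.
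\]
For small $R$ this contradicts the choice of $x_0$.

(2) Where the lower $s$-density is zero, we take $W=\R^n$. At almost every other point $x$, the tangent measures $\nu\in\Tan(\mu,x)$ have two properties; see \cite{Preiss1987} and \cite[Lemma 14.7 and Theorem 14.16]{Mattila1995}. First, $\nu(B(y,r))$ is comparable to $r^s$ for all $y\in\spt(\nu)$ and $r>0$. Second, $\Tan(\nu,y)\subset\Tan(\mu,x)$ for all $y\in\spt(\nu)$.

Fix such an $x$. Let $W$ be a subspace of least dimension which carries some $\nu\in\Tan(\mu,x)$. The first property gives $\dim W\ge s$, and so $\dim W>s$. Moreover,
\begin{equation}\label{eq:null}
  \lambda(L)=0\quad\text{for all }\lambda\in\Tan(\mu,x)\text{ and all proper subspaces }L\subset W.
\end{equation}
Otherwise a tangent measure of $\lambda$ at a density point of $L$ would be an element of $\Tan(\mu,x)$ carried by $L$.

Let $\dim\proj_W(V)>s$. Theorem \ref{thm:cones}(2), applied to $\nu$, gives $y\in\spt(\nu)$, a unit vector $\zeta\in\proj_W(V)$, and radii $r_i\downarrow0$ such that
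\[
  \nu\bigl(B(y,r_i)\cap H(y,\zeta,1/i)\bigr)\le r_i^s/i.
\]
A subsequence of $r_i^{-s}\nu_{y,r_i}$ converges to some $\lambda\in\Tan(\mu,x)$. This measure is carried by $W$ and vanishes on $B(0,\frac12)\cap H(0,\zeta)$. By \eqref{eq:null} it also vanishes on $W\cap\zeta^\perp$. Choose a unit vector $\theta\in V$ for which $\proj_W\theta$ is a positive multiple of $\zeta$. Then the compact set $K=\{z\in B(0,\frac12) : z\cdot\theta\ge0\}$ has $\lambda(K)=0$.

Write $\lambda=\lim_ic_i\mu_{x,\roo_i}$. Since $\lambda\ne0$ and the upper density at $x$ is finite, we have $\liminf_ic_i\roo_i^s>0$. As $K$ is compact, $c_i\mu(x+\roo_iK)\to0$. This proves \eqref{eq:half}.
\end{proof}

The following lemma is behind both of our counterexamples. It says that mass lying only slightly below a hyperplane can be lifted above it by adding a variable and shearing.

\begin{lemma}\label{lem:shear}
Let $j,l\ge1$, $\tau>0$, and $s=j+\tau$. Let $U$ be a subspace of $\R^l$, and let $\omega$ be a gauge with $\omega(r)\to0$ as $r\downarrow0$. Suppose that $\nu$ is a nonzero measure on $\R^l$ such that, at $\nu$-almost every $y$, the lower and upper $\tau$-densities are positive and finite and
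\begin{equation}\label{eq:almost}
  \liminf_{r\downarrow0}r^{-\tau}\nu\bigl(\{z\in B(y,r) : (z-y)\cdot\theta\ge-r\omega(r)\}\bigr)>0
\end{equation}
for all unit vectors $\theta\in U$. Then there is a compact set $A\subset\R^j\times\R^l$ with $0<\HH^s(A)<\infty$ such that, for $\HH^s$-almost every $x\in A$,
\[
  \liminf_{r\downarrow0}r^{-s}\HH^s\bigl(A\cap B(x,r)\cap H(x,\zeta)\bigr)>0
\]
for all unit vectors $\zeta\in\R^j\times U$. If $s$ is an integer and $\LL^j\times\nu$ is purely $s$-unrectifiable, then so is $A$.
\end{lemma}

\begin{proof}
Put $\gamma_i=2^{-i-3-(i+1)l}$, and choose reciprocals of integers $p_i\downarrow0$ with $\omega(4p_i)\le\gamma_{i+1}/i$. The function
\[
  \varphi(t)=\sum_{i\ge1}2^{-i}\max\{0,1-2^{i+2}\dist(t/p_i,\Z)\}
\]
is continuous, takes values in $[0,1]$, and vanishes on at least half of $[0,1]$. Its $i$th term is at least $2^{-i-1}$ on a proportion $2^{-i-2}$ of each period. So the mean of $\varphi^l$ over an interval of length $u\in[2p_{i+1},2p_i]$ is at least $\gamma_{i+1}\ge i\omega(2u)$. Define a Lipschitz map $f\colon\R\to\R^l$ by
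\[
  f(t)=\int_0^t(\varphi,\varphi^2,\ldots,\varphi^l)\,d\LL^1.
\]

Suppose that $\varphi(t)=0$, so that $f'(t)=0$. Let $\theta\in\R^l$ be a unit vector, $\theta_i$ its first nonzero coordinate, and $\iota$ the sign of $\theta_i$. Near $t$ the function $\varphi$ is small, and therefore $\iota f'\cdot\theta\ge\frac12|\theta_i|\varphi^i\ge\frac12|\theta_i|\varphi^l$. It follows that
\begin{equation}\label{eq:lift}
  \bigl(f(t+\iota u)-f(t)\bigr)\cdot\theta>2u\omega(2u)\quad\text{for all small }u>0.
\end{equation}

Let $\mu$ be the image of $\LL^j\times\nu$ under the bi-Lipschitz map $\Psi(a,y)=(a,y+f(a_1))$. Consider $x=\Psi(a,y)$, where $\varphi(a_1)=0$ and $y$ satisfies the hypotheses. At $x$ the lower and upper $s$-densities of $\mu$ are positive and finite. For a unit vector $\zeta=(\xi,\theta)\in\R^j\times U$ we have
\[
  (\Psi(b,z)-x)\cdot\zeta=(b-a)\cdot\xi+(z-y)\cdot\theta+\bigl(f(b_1)-f(a_1)\bigr)\cdot\theta.
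\]
Let $r$ be small and $b\in B(a,r)$. If $\xi\ne0$, this expression is positive when $(b-a)\cdot\xi\ge|\xi|r/2$ and $|z-y|\le|\xi|r/4$, since the last term is $o(r)$. If $\xi=0$, then by \eqref{eq:lift} it is positive when $\iota(b_1-a_1)\ge r/2$ and $z$ belongs to the set in \eqref{eq:almost}. In both cases $\mu(B(x,Cr)\cap H(x,\zeta))\ge c(x,\zeta)r^s$.

Choose a compact set $A$ of such points $x$, with $\mu(A)>0$, on which the $s$-densities lie between two positive constants. Then $\HH^s|_A$ is comparable to $\mu|_A$ by \cite[Theorem 6.9]{Mattila1995}. The required bound thus holds at all density points of $A$. The last claim follows since $\Psi$ is bi-Lipschitz.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:half}]
Theorem \ref{thm:half} shows that (2) implies (1). Suppose that $1<s<m<n$, and let $j$ be the integer part of $s$. We may assume that $V=\R^j\times U$, where $U\subset\R^{n-j}$ is orthogonal to the last coordinate axis. On this axis take a self-similar Cantor set of dimension $s-j$, and let $\nu$ be its natural measure. Then $(z-y)\cdot\theta=0$ for all $y,z\in\spt(\nu)$ and $\theta\in U$. Lemma \ref{lem:shear} applies and shows that (1) fails.
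\end{proof}

\section{Lower densities of unrectifiable sets on half-spaces}

In Theorem \ref{thm:cones}, pure unrectifiability can replace a strict inequality between dimensions. We show that for half-spaces it cannot, even if the direction is left free.

\begin{theorem}\label{thm:example}
Let $3\le k<n$. There is a compact purely $k$-unrectifiable set $A\subset\R^n$ with $0<\HH^k(A)<\infty$ such that, for $\HH^k$-almost every $x\in A$,
\[
  \liminf_{r\downarrow0}\frac{\HH^k\bigl(A\cap B(x,r)\cap H(x,\theta)\bigr)}{r^k}>0\quad\text{for all }\theta\in S^{n-1}.
\]
\end{theorem}

\begin{remark}
(1) By Theorem \ref{thm:cones}, at almost every point of this set each $k$-hemisphere contains a direction satisfying \eqref{eq:basic} for all $\alpha>0$. In particular, the restriction $\alpha>0$ cannot be removed from Lorent's theorem on purely unrectifiable sets when $n\ge4$.

(2) The construction uses two dimensions to make holes without creating edges, and a third one in Lemma \ref{lem:shear}. This is why it does not reach $k=2$.
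\end{remark}

We build a two-dimensional measure in $\R^3$ by alternating two operations. One replaces a plane by two perforated planes joined by saddle-shaped necks. It is applied only to planes of four fixed directions. The other bends an arbitrary plane into these directions, so slowly that the bending is nearly invisible at each single scale.

For a piecewise $C^1$ surface $M\subset\R^3$ with unit normal $\mathbf n$, let $\sigma_M=\|\mathbf n\|_\infty\HH^2|_M$, where $\|\cdot\|_\infty$ is the maximum norm. The weight lies in $[1/\sqrt3,1]$. Call a plane, or a triangle in it, \emph{diagonal} if its normal is parallel to one of the vectors $(\pm1,\pm1,1)$. A \emph{model} for $P\in G(3,2)$ is a locally finite union $M$ of triangles, meeting only along their boundaries, which stays within a bounded distance of $P$ and is invariant under a lattice of translations in $P$. We denote by $a(M)$ the ratio of the masses of $\sigma_M$ and $\sigma_P$ per period.

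\begin{lemma}\label{lem:models}
There are constants $C,\kappa>0$ and a function $c\colon S^2\to(0,1)$ such that for every $P\in G(3,2)$ and $0<\eps\le\frac12$ the following hold.

(1) There is a model $M$ for $P$ with $|\log a(M)|\le\eps$ such that
\begin{align}
  \HH^2(M\cap B(y,r))&\le Cr^2,\label{eq:M1}\\
  \HH^2\bigl(\{z\in M\cap B(y,r) : (z-y)\cdot\theta\ge-\eps r\}\bigr)&\ge c(\theta)r^2\label{eq:M2}
\end{align}
for all $y\in M$, $r>0$, and $\theta\in S^2$, and such that the diagonal triangles carry a proportion at least $1-\eps$ of $\sigma_M$.

(2) If $P$ is diagonal, there is a model $M$ for $P$ with $|\log a(M)|\le\eps$ which satisfies \eqref{eq:M1}, \eqref{eq:M2}, and
\begin{equation}\label{eq:M3}
  \HH^2\bigl(\{z\in M\cap B(y,10) : \dist(z,\Pi)\ge\kappa\}\bigr)\ge\kappa
\end{equation}
for all $y\in M$ and all affine planes $\Pi$.
\end{lemma}

\begin{proof}
(1) Let $N\ge4/\eps$ be an integer and $b\in[-1,1]$. We first construct a piecewise linear $1$-Lipschitz function $g_b$ with three properties: $g_b(t)-bt$ is $1$-periodic; $|g_b'|=1$ on a proportion at least $1-1/N$ of the period; and on every interval $I$ the function $g_b$ is within $2|I|/N$ of an affine function. The construction is a variant of Kahane's \cite{Kahane1969}.

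Start with a zigzag of mean slope $b$ whose slopes are the points of $N^{-1}\Z$ next to $b$. If $b\in N^{-1}\Z$, start with $bt$. Count the integers among the break points. In one round, take each interval of linearity with slope $p\ne\pm1$, and on its middle third replace the function by a fine zigzag with slopes $p\pm1/N$ and the same end values. Adjacent slopes then always differ by at most $2/N$.

Let $\ell$ be a third of the length of the shortest interval of linearity before the round. On an interval $I$ with $|I|<\ell$ the new slopes differ by at most $2/N$, so the new function is within $|I|/N$ of an affine one. If the teeth in the $i$th round are fine enough, the function changes by at most $2^{-i}\ell/N$, which takes care of the longer intervals. Hence the third property holds after every round. The distribution of the slope evolves as a lazy symmetric random walk on $N^{-1}\Z\cap[-1,1]$, absorbed at $\pm1$. So the second property holds after finitely many rounds.

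After permuting the coordinates, $P$ is the graph of $b_1z_1+b_2z_2$ with $|b_1|,|b_2|\le1$. Let $M$ be the graph of $g_{b_1}(z_1)+g_{b_2}(z_2)$. Both $\sigma_M$ and $\sigma_P$ project to Lebesgue measure on the $(z_1,z_2)$-plane. This gives $a(M)=1$, \eqref{eq:M1}, and the claim about diagonal triangles. Over the square of side $r/2$ centred at $(y_1,y_2)$, the graph lies in $B(y,r)$ and within vertical distance $4r/N\le\eps r$ of a plane through $y$. Over at least half of the square, the points of this plane satisfy $(z-y)\cdot\theta\ge0$. So \eqref{eq:M2} holds with the constant $\frac18$.

(2) Reflections in the coordinate planes preserve $\|\cdot\|_\infty$, so it is enough to treat one diagonal plane $P$. Regard $P$ as horizontal, with unit normal $e$, and put $d=1/100$. The \emph{neck}
\[
  T=\{(1-d\sin\phi)u+(d\cos\phi)e : u\in P\cap S^2,\ 0\le\phi\le\pi\}
\]
is the inner half of a torus. Its Gaussian curvature is negative for $0<\phi<\pi$, and $w=\sqrt3\,\sigma_T(T)\le2\sqrt3\pi^2d<1$. Let $\Lambda\subset P$ be a square lattice of spacing $L=\sqrt{2\pi-w}>2$. From the two planes $P\pm de$ remove the unit discs centred at $\Lambda\pm de$, and add the necks $T+\Lambda$. The result is a connected periodic $C^1$ surface $\Sigma$ without boundary. Since $2(L^2-\pi)+w=L^2$, the measures $\sigma_\Sigma$ and $\sigma_P$ have the same mass per period.

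Clearly $\Sigma$ satisfies \eqref{eq:M1}. Every ball $B(y,9)$ with $y\in\Sigma$ contains two discs of a fixed radius in $\Sigma$, one directly above the other. No plane contains both, so compactness gives \eqref{eq:M3} for $\Sigma$, with $9$ in place of $10$. We claim that for each $\theta\in S^2$
\begin{equation}\label{eq:saddle}
  \inf_{y\in\Sigma,\ r>0}r^{-2}\HH^2\bigl(\{z\in\Sigma\cap B(y,r) : z\cdot\theta\ge y\cdot\theta\}\bigr)>0.
\end{equation}

Consider first large $r$. If $\theta=\pm e$, the closed half-space in \eqref{eq:saddle} contains one of the two perforated planes. Otherwise its intersection with $B(y,r)$ contains a ball centred in $P$ with radius comparable to $r$. So the bound holds for large $r$, and by monotonicity it remains to treat small $r$.

By periodicity and compactness, it suffices to find a bi-Lipschitz chart around each $y_0\in\Sigma$ in which every point $y$ is the vertex of a sector of fixed angle where $z\cdot\theta\ge y\cdot\theta$. If $\theta$ is not normal to $\Sigma$ at $y_0$, use $z\cdot\theta$ as a coordinate. If $\theta=\pm e$ is normal at $y_0$, then near $y_0$ the function $z\cdot\theta$ is either constant or a monotone function of the distance from the axis of a neck. In the latter case use polar coordinates. If $\theta\ne\pm e$ is normal at $y_0$, then $y_0$ is an interior point of a neck and a nondegenerate saddle point of $z\cdot\theta$. By the Morse lemma, $z\cdot\theta=y_0\cdot\theta+u^2-v^2$ in a suitable chart. This function does not decrease when $(u,v)$ is moved by $(u',v')$ with $uu'\ge0$, $vv'\le0$, and $|v'|\le|u'|$. This proves \eqref{eq:saddle}.

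Finally, triangulate the compact $C^1$ surface $\Sigma/\Lambda$ and pass to a fine secant approximation; see \cite[\S\S9--10]{Munkres1966}. The intrinsic and Euclidean distances on $\Sigma$ are comparable. So we obtain a model $M=\Phi(\Sigma)$, where $\Phi-\mathrm{id}$ is periodic and has arbitrarily small supremum norm and Lipschitz constant. Then $a(M)$ is arbitrarily close to $1$, and \eqref{eq:M1} and \eqref{eq:M3} persist with uniform constants. If the Lipschitz constant is at most $\eps$, applying $\Phi$ to the set in \eqref{eq:saddle} with radius $r/2$ gives \eqref{eq:M2}.
\end{proof}

\begin{proposition}\label{prop:measure}
There is a nonzero measure $\nu$ on $\R^3$ which satisfies the hypotheses of Lemma \ref{lem:shear} with $\tau=2$, $U=\R^3$, and some $\omega$, and which has the following property. For $\nu$-almost all $y$, the measures $r^{-2}\nu_{y,r}$ do not converge, as $r\downarrow0$, to a measure carried by a plane.
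\end{proposition}

\begin{proof}
For finite measures, let $\|\lambda-\lambda'\|$ be the supremum of $|\int\psi\,d\lambda-\int\psi\,d\lambda'|$ over all $1$-Lipschitz functions $\psi$ with $|\psi|\le1$. Write $E(\delta)$ for the closed $\delta$-neighbourhood of $E$. For $0<\delta\le1$ we have
\begin{equation}\label{eq:compare}
  \lambda(E)\le\lambda'(E(\delta))+\|\lambda-\lambda'\|/\delta.
\end{equation}

We define measures $\nu_i=\sum_Qw_Q\sigma_Q$, where the sum runs over finitely many triangles $Q$ meeting only along their boundaries. We call these triangles the faces of $\nu_i$. Let $\nu_1=\sigma_Q$ for a single triangle of mass one. For even $i$, the non-diagonal faces of $\nu_i$ will have total mass less than $2^{2-i}$.

Given $\nu_i$, choose a compact set $Q^*$ in the relative interior of each face $Q$ so that the complement of $G_i=\bigcup_QQ^*$ has $\nu_i$-measure less than $2^{2-i}$. If $i$ is even, take $Q^*=\emptyset$ for the non-diagonal faces. Choose $0<d_i\le1$ so small that each $Q^*$ is at distance more than $10d_i$ from the boundary of $Q$ and from the other faces. For $i>1$ we also require $d_i\le\roo_{i-1}$, where $\roo_{i-1}$ is the scale fixed in the preceding step.

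For each face $Q$, let $M_Q$ be a model for the plane parallel to $Q$, given by Lemma \ref{lem:models} with $\eps=2^{-i}$. We use part (2) if $i$ is even and $Q$ is diagonal, and part (1) otherwise. Fix a point $p_Q\in Q$ and a closed triangle $Q'$ in the relative interior of $Q$. The faces of $\nu_{i+1}$ are the triangles of the surfaces $p_Q+\roo_iM_Q$ whose orthogonal projections to the plane of $Q$ meet $Q'$. They receive the weight $w_Q/a(M_Q)$.

As $\roo_i\downarrow0$, the part of $\nu_{i+1}$ coming from $Q$ converges weakly to $w_Q\sigma_{Q'}$. We take first the triangles $Q'$ large enough and then $\roo_i\le d_i/20$ small enough. Then the parts coming from different faces are disjoint, the requirement on non-diagonal faces holds if $i+1$ is even, and
\begin{itemize}
\item[(a)] $\|\nu_{i+1}-\nu_i\|\le4^{-i}d_i^3$, and $\spt(\nu_{i+1})$ lies within $4^{-i}d_i^3$ of $\spt(\nu_i)$;
\item[(b)] on each $Q^*(5d_i)$, the measure $\nu_{i+1}$ agrees with the weighted measure of the whole surface $p_Q+\roo_iM_Q$.
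\end{itemize}
All weights satisfy $|\log w_Q|\le1$. So the density of $\nu_i$ with respect to $\HH^2$ on its faces lies between $\frac15$ and $3$.

By (a), the total masses stay in $[\frac23,\frac43]$, and $\nu_i$ converges to a measure $\nu$ with $\|\nu-\nu_i\|\le2\cdot4^{-i}d_i^3$. The support of $\nu$ lies within the same distance of $\spt(\nu_i)$. By \eqref{eq:compare}, $\nu(\R^3\setminus G_i(d_i))\le C2^{-i}$. The Borel--Cantelli lemma shows that $\nu$-almost every $y\in\spt(\nu)$ lies in $G_i(d_i)$ for all large $i$. Fix such a point.

Let $i$ be large, $d_{i+1}<r\le d_i$, and $\delta=2^{-i}r$. Then $\|\nu-\nu_{i+1}\|/\delta\le2^{-i}r^2$, and there is $y'\in\spt(\nu_{i+1})$ with $|y-y'|\le\delta$. By (b), the point $y'$ lies on a surface $M=p_Q+\roo_iM_Q$, and $\frac15\HH^2|_M\le\nu_{i+1}\le3\HH^2|_M$ on $B(y,2r)$. The estimates \eqref{eq:M1} and \eqref{eq:M2} are invariant under translations and dilations. Thus \eqref{eq:compare} and \eqref{eq:M1} give $\nu(B(y,r))\le Cr^2$. Applying \eqref{eq:compare} to the set in \eqref{eq:M2}, with centre $y'$ and radius $r/2$, gives
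\[
  \nu\bigl(\{z\in B(y,r) : (z-y)\cdot\theta\ge-3\cdot2^{-i}r\}\bigr)\ge\Bigl(\frac{c(\theta)}{20}-2^{-i}\Bigr)r^2
\]
for all $\theta\in S^2$. So the densities at $y$ are positive and finite, and \eqref{eq:almost} holds with $\omega(r)=3\cdot2^{-i}$ for $d_{i+1}<r\le d_i$.

If $i$ is also even, then $M_Q$ satisfies \eqref{eq:M3}. Take $r=20\roo_i$, which lies in $(d_{i+1},d_i]$. For large $i$, \eqref{eq:compare} shows that
\[
  \nu\bigl(\{z\in B(y,20\roo_i) : \dist(z,\Pi)\ge\kappa\roo_i/2\}\bigr)\ge\kappa\roo_i^2/10
\]
for every affine plane $\Pi$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $j=k-2\ge1$ and $l=n-j\ge3$, and regard the measure $\nu$ of Proposition \ref{prop:measure} as a measure on $\R^3\times\{0\}\subset\R^l$. Then \eqref{eq:almost} holds for all unit vectors $\theta\in\R^l$. Indeed, it is trivial if $\theta$ is orthogonal to $\R^3$, and otherwise it follows from the same condition for the normalised projection of $\theta$ to $\R^3$. By Lemma \ref{lem:shear}, it remains to show that $\LL^j\times\nu$ is purely $k$-unrectifiable.

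Suppose that this measure charges a Lipschitz image of $\R^k$. Its upper $k$-density is finite almost everywhere, so it is absolutely continuous with respect to $\HH^k$. At almost all points $(a,y)$ of that image, the measures
\[
  r^{-k}(\LL^j\times\nu)_{(a,y),r}=\LL^j\times r^{-2}\nu_{y,r}
\]
therefore converge to a nonzero measure carried by a $k$-plane; see \cite[\S16]{Mattila1995}. This plane contains $\R^j\times\{0\}$. Hence $r^{-2}\nu_{y,r}$ converges to a measure carried by a $2$-plane for all $y$ in a set of positive $\nu$-measure, contrary to Proposition \ref{prop:measure}.
\end{proof}

\end{document}
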